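\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\so}{\mathfrak{so}}

\begin{document}

\title[Horizontally pinched steady Ricci solitons]{A short proof of the rigidity of horizontally pinched steady Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Deng and Zhu: if the level sets of a $\kappa$-noncollapsed steady gradient Ricci soliton with nonnegative curvature operator satisfy their Ricci pinching condition, then the soliton is asymptotically cylindrical, and hence rotationally symmetric. Instead of classifying the limits at infinity one by one, we observe that their normalized curvature operators together form a compact set. A pointwise maximum principle then shows that this set is a single point.
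\end{abstract}

\maketitle

\section{Introduction}

Steady Ricci solitons model slowly forming singularities of the Ricci flow \cite{H2}, and one would like to know which conditions single out the rotationally symmetric one, the Bryant soliton. In dimension three, Brendle \cite{Br1} proved that being nonflat and $\kappa$-noncollapsed is enough, as Perelman \cite{Pe} had predicted. In dimensions $n\ge4$ this is false even for positive curvature operator, by examples of Lai \cite{La}. There Brendle \cite{Br2} obtained rotational symmetry from positive sectional curvature and the asymptotic condition below. Chan and Lai \cite{CL} have recently removed the curvature assumption from this last result.

In what follows, a steady Ricci soliton $(M^n,g,f)$ is a complete connected manifold with $\Ric=\nabla^2f$. We write $\phi_t$ for the flow of $-\nabla f$, so that $g(t)=\phi_t^*g$ is a Ricci flow. The soliton is $\kappa$-noncollapsed if this flow is $\kappa$-noncollapsed on all scales. The distance from a fixed point is denoted by $\rho$.

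\begin{defi}[\cite{Br2}]\label{def-cyl}
The soliton $(M^n,g,f)$ is asymptotically cylindrical if it has two properties.

(i) Outside a compact set, $\rho R$ lies between two positive constants.

(ii) Whenever $p_i\to\infty$ and $r_iR(p_i)\to\frac{n-1}{2}$, the pointed flows $(M,r_i^{-1}g(r_it),p_i)$, $t\in(0,1)$, have the Cheeger--Gromov limit
\begin{equation}\label{brendle-cylinder}
\big(\mathbb R\times\mathbb S^{n-1},\ dz^2+(n-2)(2-2t)g_{\mathbb S^{n-1}}\big),
\end{equation}
where $g_{\mathbb S^{n-1}}$ has constant curvature one.
\end{defi}

Deng and Zhu \cite{DZ3} derived these properties from a condition on the level sets $\Sigma_r=\{f=r\}$. Let $\bar g$ be the induced metric on $\Sigma_r$ and $\overline{\Ric}$ its Ricci tensor.

\begin{defi}[\cite{DZ3}]
The soliton has horizontally $\epsilon$-pinched Ricci curvature if $\Ric>0$, the function $f$ has a unique critical point $o$, and there are $\epsilon>0$ and $r_0$ with
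\begin{equation}\label{pinching}
\overline{\Ric}\ge\epsilon R\,\bar g\quad\text{on }\Sigma_r\text{ for all }r\ge r_0 .
\end{equation}
\end{defi}

Since a curve has no Ricci curvature, (\ref{pinching}) forces $n\ge3$. Our aim is a short proof of their main theorem.

\begin{theo}[Deng--Zhu]\label{main}
Let $(M^n,g,f)$ be a $\kappa$-noncollapsed steady Ricci soliton whose curvature operator is nonnegative and whose Ricci curvature is horizontally $\epsilon$-pinched. Then it is asymptotically cylindrical and rotationally symmetric.
\end{theo}

The proof in \cite{DZ3} starts from a splitting theorem at infinity and the bound $R\ge c/\rho$, both taken from \cite{DZ1}. Its core is a classification of Ricci pinched $\kappa$-solutions, which uses Perelman's asymptotic shrinker, the compactness theorem of Munteanu and Wang \cite{MW}, and convergence and stability theorems for the Ricci and K\"ahler--Ricci flows. Later work offers a second route. Zhao and Zhu show that if the cross-sections of the limits at infinity have uniformly bounded diameter, then none of them is of type II \cite[Proposition 4.1]{ZZ1}. One can then apply Ni's classification of closed type I solutions \cite{Ni}; see \cite[Sections 2.2 and 3.2]{ZZ2}. Related rigidity theorems are in \cite{DZ2,CMZ}.

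Both routes identify one limit at a time by studying it as $t\to-\infty$. We avoid this by considering all limits together. Going back in time on a steady soliton means going outward in space, so the past of one limit is the present of another. Consequently the operators $\Rm/R$ of all cross-sections, at all points and all times, form a \emph{compact} set. The worst curvature pinching is therefore attained, and the second derivative test at that point shows that every cross-section is round. Thus we prove that, for every sequence $p_i\to\infty$, the flows $(M,R(p_i)g(t/R(p_i)),p_i)$, $t\le0$, converge to
\begin{equation}\label{cylinder}
\big(\mathbb R\times\mathbb S^{n-1},\ dz^2+(n-2)(n-1-2t)g_{\mathbb S^{n-1}}\big).
\end{equation}
No decay rate for $R$ is needed beforehand; it is read off from (\ref{cylinder}) at the end.

Besides classical Riemannian geometry, including the classification of holonomy groups, we quote Hamilton's maximum principles, the algebraic cones of B\"ohm and Wilking, and Perelman's compactness theorem, together with his description of $\kappa$-solutions on $\mathbb S^2$ when $n=3$. As in \cite{DZ3}, the passage from cylindrical asymptotics to symmetry is Brendle's theorem. All of these already underlie the original proof, and none of the results of \cite{DZ1,DZ2,DZ3,MW,Ni,ZZ1,ZZ2} is assumed.

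Several ideas are borrowed. Sliding a family of cones to prove that a pinched ancient solution is round is due to Brendle, Huisken and Sinestrari \cite{BHS}; see also \cite{ChL}. Proposition \ref{rigidity} is a case of their theorem in which compactness makes the proof very short. The use of Myers' theorem on $\Sigma_r$, the splitting along $\nabla f$ and the final integration of $1/R$ follow \cite{DZ3}. The integral of $R=\Delta f$ is estimated as in \cite{De}, and the rescaled potential appears as a splitting function in \cite{CMZ}.

Section 2 treats families of ancient solutions on spheres. Theorem \ref{main} is proved in Section 3.

\section{Rigidity of ancient solutions on spheres}

Let $m\ge3$, and let $\mathcal A_m$ be the space of algebraic curvature operators on $\mathbb R^m$. An orthonormal frame identifies the curvature operator at a point of an $m$-manifold with an element of $\mathcal A_m$. Under the Ricci flow, frames evolving by $\partial_te_a=\Ric(e_a)$ remain orthonormal, and in such frames
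\begin{equation}\label{evolution}
\partial_t\Rm=\Delta\Rm+Q(\Rm),\qquad Q(S)=2(S^2+S^\#).
\end{equation}

We use Hamilton's strong maximum principle \cite[Section 8]{H1} in the following form, which does not require compactness \cite[Chapter 12]{C2}. \emph{For a Ricci flow with $\Rm\ge0$ on a connected manifold, every time interval contains a time at which the image of $\Rm$ is invariant under parallel transport.} By the Ambrose--Singer theorem, the image of $\Rm$ at that time is the holonomy algebra. The next lemma is a well-known consequence.

\begin{lem}\label{positive}
Let $(N,h(t))$, $t\le0$, be a Ricci flow with $\Rm\ge0$, where $N$ is diffeomorphic to $\mathbb S^m$. Then $\Rm>0$ for all $t$.
\end{lem}

\begin{proof}
Every metric on $\mathbb S^m$ has holonomy algebra $\so(m)$. Indeed, the metric is irreducible by de Rham's theorem, because a sphere is not a product. If it is not symmetric, each group other than $SO(m)$ in Berger's list gives a nonzero parallel form of degree strictly between $0$ and $m$ \cite[Chapter 10]{Be}, which the cohomology of $\mathbb S^m$ forbids. If it is symmetric, it is round, since no other space in Cartan's list is diffeomorphic to a sphere (see \cite{Wo}).

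By the strong maximum principle, every time interval thus contains a time at which $\Rm$ is surjective, hence positive. On a closed manifold $\Rm>0$ is preserved by the flow \cite{H1}.
\end{proof}

We also need an algebraic result of B\"ohm and Wilking.

\begin{theo}[{\cite[Theorem 3.1]{BW}}]\label{cones}
There is a continuous family $C(s)$, $s\in[0,1)$, of closed convex $O(m)$-invariant cones of full dimension in $\mathcal A_m$ such that:
\begin{enumerate}
\item[(a)] the interior of $C(0)$ contains all positive curvature operators;
\item[(b)] if $s>0$ and $S\in C(s)\setminus\{0\}$, then $Q(S)$ lies in the interior of the tangent cone of $C(s)$ at $S$;
\item[(c)] as $s\to1$, $C(s)$ converges in the pointed Hausdorff topology to the ray spanned by the identity.
\end{enumerate}
\end{theo}

For a family $\mathcal F$ of flows as in Lemma \ref{positive}, let $K(\mathcal F)\subset\mathcal A_m$ be the set of values of $\Rm/R$, taken over all flows in $\mathcal F$, all points, all times $t\le0$ and all orthonormal frames.

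\begin{prop}\label{rigidity}
If $K(\mathcal F)$ is compact, then every flow in $\mathcal F$ is a shrinking round sphere.
\end{prop}

\begin{proof}
Write $K=K(\mathcal F)$. The set of $s\in[0,1)$ for which $K$ lies in the interior of $C(s)$ is open, because $K$ is compact and the convex cones vary continuously. It contains $0$ by Lemma \ref{positive} and (a). Suppose that it is not all of $[0,1)$, and let $s>0$ be the smallest number outside it. Then $K\subset C(s)$, and some $S\in K$ lies on $\partial C(s)$.

Choose a nonzero linear function $\ell$ on $\mathcal A_m$ with $\ell\ge0$ on $C(s)$ and $\ell(S)=0$. It is positive on the interior of the tangent cone at $S$, so $\ell(Q(S))>0$ by (b).

By definition, $S$ is the value of $\Rm/R$ for some flow in $\mathcal F$, in some frame at a point $(y,t_0)$. Extend this frame by parallel transport along the geodesics from $y$ at time $t_0$, and then to $t\le t_0$ by $\partial_te_a=\Ric(e_a)$. Since $K\subset C(s)$, the function $w=\ell(\Rm)$ is nonnegative, and it vanishes at $(y,t_0)$. At that point (\ref{evolution}) gives
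$$0\ge(\partial_t-\Delta)w=R^2\,\ell(Q(S))>0,$$
which is absurd.

Hence $K\subset C(s)$ for all $s$. By (c), $K$ consists of multiples of the identity, and Schur's lemma finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $(M,g,f)$ be as in Theorem \ref{main}. Recall that $R+|\nabla f|^2$ is constant \cite{H2}. After scaling $g$ and adding a constant to $f$, we have $f(o)=0$ and
\begin{equation}\label{identities}
R+|\nabla f|^2=1,\qquad \Delta f=R,\qquad \langle\nabla R,\nabla f\rangle=-2\Ric(\nabla f,\nabla f)\le0 .
\end{equation}
Take $\rho=d(o,\cdot)$. The function $f$ is strictly convex, has its minimum at $o$, and satisfies $|\nabla f|\le1$. So $M$ is noncompact and, with $c=\min_{\{\rho=1\}}f>0$,
\begin{equation}\label{linear}
c\rho\le f\le\rho\qquad\text{for }\rho\ge1.
\end{equation}
In particular $f$ is proper. The flow of $\nabla f/|\nabla f|^2$ therefore identifies all the level sets $\Sigma_r$, $r>0$, and by the Morse lemma they are diffeomorphic to $\mathbb S^{n-1}$.

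Since $0<R\le1$, the flow $g(t)$, $t\le0$, is a $\kappa$-solution: it is complete, nonflat and $\kappa$-noncollapsed, with bounded nonnegative curvature operator. For $p\in M$ put
$$g_p(t)=R(p)\,g\big(t/R(p)\big).$$
The following holds for $\kappa$-solutions of any dimension, with $R$ and $d$ taken at time $0$.

\begin{theo}[Perelman]\label{perelman}
For any sequence of points $p_i$ in a $\kappa$-solution $(M,g(t))$, a subsequence of $(M,g_{p_i}(t),p_i)$, $t\le0$, converges smoothly in the Cheeger--Gromov sense to a complete Ricci flow. In particular, for each $D$ there is a constant $C$ such that $R(x)\le CR(p)$ whenever $d(x,p)\le DR(p)^{-1/2}$.
\end{theo}

See \cite[11.7]{Pe}, and \cite[Chapter 20]{C3} for general dimensions. Perelman needs dimension three only to show that the limit has bounded curvature, which is not asserted here.

The pinching condition enters only through the next lemma.

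\begin{lem}\label{diameter}
We have $R(x)\to0$ as $x\to\infty$. Moreover, there is a constant $A$ such that
\begin{equation}\label{in-ball}
\Sigma_{f(p)}\subset B\big(p,A;g_p(0)\big)\qquad\text{whenever $f(p)$ is large}.
\end{equation}
\end{lem}

\begin{proof}
Let $\mu(r)=\min_{\Sigma_r}R$, with $r$ large. By (\ref{pinching}) and the theorems of Myers and Bishop,
$$\diam\Sigma_r\le C\mu(r)^{-1/2},\qquad \vol\Sigma_r\le C\mu(r)^{-(n-1)/2}.$$
Theorem \ref{perelman}, applied at a point where the minimum is attained, gives $R\le C'\mu(r)$ on $\Sigma_r$. Together with the diameter bound, this proves (\ref{in-ball}).

By (\ref{identities}), $R$ is nonincreasing along $\nabla f$, so $R\ge\mu(r)$ on $\{f\le r\}$. Thus
$$\mu(r)\vol\{f\le r\}\le\int_{\{f\le r\}}\Delta f=\int_{\Sigma_r}|\nabla f|\le C\mu(r)^{-(n-1)/2}.$$
A complete noncompact manifold with $\Ric\ge0$ has infinite volume. Hence $\mu(r)\to0$, and so $R\to0$.
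\end{proof}

\begin{lem}\label{splitting}
Let $p_i\to\infty$. Then a subsequence of $(M,g_{p_i}(t),p_i)$, $t\le0$, converges to a product $(\mathbb R\times N,dz^2+h(t),p_\infty)$, where $N$ is diffeomorphic to $\mathbb S^{n-1}$.
\end{lem}

\begin{proof}
Pass to a limit $(M_\infty,g_\infty(t),p_\infty)$ by Theorem \ref{perelman}. We use the embeddings that define the convergence to regard compact subsets of $M_\infty$ as subsets of $M$. Put $\lambda_i=R(p_i)$, which tends to zero, and
\begin{equation}\label{potential}
u_i(x,t)=\sqrt{\lambda_i}\,\Big(f\big(\phi_{t/\lambda_i}(x)\big)+\frac{t}{\lambda_i}-f(p_i)\Big).
\end{equation}
Let $R_i$ and $\Ric_i$ be the curvatures of $g_{p_i}(t)$. With respect to this metric, the soliton equation and (\ref{identities}) read
$$\nabla^2u_i=\sqrt{\lambda_i}\,\Ric_i,\qquad |\nabla u_i|^2=1-\lambda_iR_i,\qquad \partial_tu_i=\sqrt{\lambda_i}\,R_i .$$
Also $u_i(p_i,0)=0$. So a subsequence of $u_i$ converges smoothly on compact sets to a function $z$, independent of $t$, with $\nabla^2z=0$ and $|\nabla z|=1$ for every $g_\infty(t)$. A parallel vector field lies in the kernel of the Ricci tensor, so $\partial_t\nabla z=2\Ric(\nabla z)=0$. The flow of $\nabla z$ therefore splits all the metrics at once:
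$$M_\infty=\mathbb R\times N,\qquad g_\infty(t)=dz^2+h(t),\qquad N=\{z=0\}.$$
The factor $N$ is connected, because $M_\infty$ is.

To identify $N$ we work at time $0$, when the zero set of $u_i$ is $\Sigma_{f(p_i)}$. Let $U$ be the ball of radius $A+2$ about $p_\infty$ in $N$, and let $i$ be large. Since $u_i\to z$ in $C^1$ on compact sets, the zeros of $u_i$ in $(-1,1)\times U$ form a smooth graph over $U$. By (\ref{in-ball}), the whole of $\Sigma_{f(p_i)}$ lies within distance $A+1$ of $p_\infty$, and then $|z|=|z-u_i|<1$ on it. So this graph is all of $\Sigma_{f(p_i)}$, and its projection $U$ lies within distance $A+1$ of $p_\infty$. As $N$ is connected, this forces $U=N$. Hence $N$ is diffeomorphic to $\Sigma_{f(p_i)}$, which is a sphere.
\end{proof}

Let $\mathcal F$ be the family of all flows $(N,h(t))$ obtained in this way, from all sequences $p_i\to\infty$. They have $\Rm\ge0$. We now come to the main step.

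\begin{lem}\label{round}
Every flow in $\mathcal F$ is a shrinking round sphere. Consequently, for every sequence $p_i\to\infty$, the flows $(M,g_{p_i}(t),p_i)$, $t\le0$, converge to (\ref{cylinder}).
\end{lem}

\begin{proof}
Suppose first that $n\ge4$. By Proposition \ref{rigidity}, it is enough to show that $K(\mathcal F)$ is compact. For $x\ne o$ and an orthonormal frame $e$ of $T_x\Sigma_{f(x)}$, let $S(x,e)\in\mathcal A_{n-1}$ be the restriction of the ambient tensor $\Rm/R$ to this frame. These operators are uniformly bounded, because $\Rm\ge0$. So their limit set
$$L=\bigcap_{r>0}\overline{\{S(x,e):\ f(x)\ge r\}}$$
is compact. We claim that $K(\mathcal F)=L$.

Let $S=\lim S(p_i,e_i)$ with $p_i\to\infty$, and apply Lemma \ref{splitting} to the points $p_i$. Since $du_i\to dz$, the rescaled frames $e_i$ subconverge to an orthonormal frame of $T_{p_\infty}N$. In this frame $S$ is the value of $\Rm/R$ for $h(0)$. Thus $L\subset K(\mathcal F)$.

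Conversely, let $(N,h(t))\in\mathcal F$ arise from the points $p_i$, and fix $y\in N$ and $t\le0$. Let $y_i\in M$ correspond to $y$, and put $x_i=\phi_{t/\lambda_i}(y_i)$. Then $R(x_i)=\lambda_iR_i(y_i,t)\to0$, and so $x_i\to\infty$. The map $\phi_{t/\lambda_i}$ is a homothety from $g_{p_i}(t)$ to $g$, and by (\ref{potential}) it carries the kernel of $du_i(\cdot,t)$ at $y_i$ to $T_{x_i}\Sigma_{f(x_i)}$. These kernels converge to $T_yN$. Hence the value of $\Rm/R$ for $h(t)$, in any orthonormal frame at $y$, is a limit of operators $S(x_i,e_i)$. Thus $K(\mathcal F)\subset L$, and the claim follows.

Now let $n=3$. Noncollapsing and the inequality $\partial_tR\ge0$, which follows from (\ref{identities}), pass to the limit and to its compact factor. So each flow in $\mathcal F$ is a $\kappa'$-solution on $\mathbb S^2$ for some $\kappa'>0$. Such a solution is round by \cite[11.3]{Pe}; see also \cite{KL}.

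In either case $h(0)$ has scalar curvature one, so $h(t)=(n-2)(n-1-2t)g_{\mathbb S^{n-1}}$. Since this limit does not depend on the subsequence, the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with property (i) of Definition \ref{def-cyl}. The time derivative of the scalar curvature of $g_p(t)$ at $(p,0)$ is $\langle\nabla f,\nabla R^{-1}\rangle(p)$, and the scalar curvature of (\ref{cylinder}) is $\frac{n-1}{n-1-2t}$. Since $|\nabla f|^2=1-R\to1$, Lemma \ref{round} gives
$$\Big\langle\frac{\nabla f}{|\nabla f|^2},\nabla R^{-1}\Big\rangle(p)\to\frac2{n-1}\qquad\text{as }p\to\infty .$$
The integral curves of $\nabla f/|\nabla f|^2$ are parametrized by $f$. Integrating along them from the compact set $\Sigma_1$, we obtain
\begin{equation}\label{decay}
f(p)R(p)\to\frac{n-1}2\qquad\text{as }p\to\infty .
\end{equation}
With (\ref{linear}), this is (i).

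Property (ii) concerns positive times, which we reach by moving the base points. Let $p_i\to\infty$ and $r_iR(p_i)\to\frac{n-1}2$, so that $f(p_i)/r_i\to1$ by (\ref{decay}). Fix $T\in(0,1)$ and put $q_i=\phi_{r_iT}(p_i)$. Along $\phi_t$ the function $f$ decreases at the rate $1-R\le1$. On the trajectory from $p_i$ to $q_i$ we thus have $f\ge f(p_i)-r_iT\to\infty$, so $R\to0$ uniformly there. It follows that $f(q_i)/r_i\to1-T$, and by (\ref{decay}),
$$a_i:=r_iR(q_i)\to a:=\frac{n-1}{2(1-T)} .$$
The map $\phi_{r_iT}$ is an isometry from $(M,r_i^{-1}g(r_it),p_i)$ to $(M,a_i^{-1}g_{q_i}(a_i(t-T)),q_i)$. By Lemma \ref{round}, the latter flows converge for $t\le T$ to the cylinder whose spherical factor is
$$a^{-1}(n-2)\big(n-1-2a(t-T)\big)g_{\mathbb S^{n-1}}=(n-2)(2-2t)g_{\mathbb S^{n-1}} .$$
This is (\ref{brendle-cylinder}). Letting $T\to1$ along a diagonal sequence proves (ii).

It remains to apply Brendle's theorems. They state that a steady Ricci soliton is rotationally symmetric if $n=3$ and it is nonflat and $\kappa$-noncollapsed \cite{Br1}, or if $n\ge4$ and it is asymptotically cylindrical with positive sectional curvature \cite[Theorem 1.2]{Br2}. So we only have to check that $\Rm>0$.

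All the metrics $g(t)$ are isometric, so the strong maximum principle shows that the image of $\Rm$ is the holonomy algebra of $g$ at every point. In frames obtained by parallel transport from one frame at $o$, this image is a fixed subalgebra $\mathfrak h\subset\so(n)$. In such frames at points $p_i\to\infty$, the operators $\Rm/R$ subconverge to the curvature operator of a round cylinder, with axis $v\in\mathbb R^n$ say. Hence $\mathfrak h\supset\so(v^\perp)$. The $\so(v^\perp)$-module $\so(n)/\so(v^\perp)\cong v^\perp$ is irreducible, so $\mathfrak h$ is either $\so(v^\perp)$ or $\so(n)$. The first case would give $\Ric(v,v)=0$. Therefore $\mathfrak h=\so(n)$ and $\Rm>0$, which completes the proof.
\end{proof}

\end{document}
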